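# A Short Construction of the Regularized Virasoro Measures for $Diff(S^1)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** In [P1] Pickrell weights the Malliavin–Shavgulidze measure on $Diff(S^1)$ by a renormalized Toeplitz determinant. We give an elementary proof of his main theorem: for all $\beta>0$ and $c,h\ge0$ the resulting measure $\nu_{\beta;c,h}$ exists, is finite, and is determined by its transformation law. Existence and finiteness both follow from one bound on a first derivative.

## §0. Introduction.

In the normalization of [P1], the vacuum matrix coefficient of the Virasoro module with parameters $(c,h)$ is
$$\sigma_{c,h}(\hat\psi)=\det(A(\hat\psi))^c\,diag(\psi)^{8h}.\tag{0.1}$$
Here $\hat\psi$ lifts a circle diffeomorphism $\psi$ to the central extension, $A$ is the Toeplitz operator for the antiperiodic spin structure, and $diag$ comes from conformal welding. Pickrell's geometric approach to unitarity starts from the expression
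$$d\nu_{\beta;c,h}=\text{const}\cdot|\sigma_{c,h}|^2\,d\nu_\beta,\tag{0.2}$$
where $\nu_\beta$ is the Malliavin–Shavgulidze measure. This is only formal, since a typical $\psi$ is too rough for the determinant to converge. The ratios $|\sigma_{c,h}(\hat\phi\circ\hat\psi)/\sigma_{c,h}(\hat\psi)|$ do make sense when $\phi$ is $C^3$. The main theorem of [P1], numbered (3.3.37) there, asserts that these ratios determine a measure and that this measure is finite. It is our (3.3.5).

The proof in [P1] rests on the Besov space theorem of Coifman, Meyer, Peller, Rochberg and Semmes. It renormalizes a divergent trace by a chain of expansions which isolates its quadratic part, and the variance calculation for that part is sketched. Uniqueness is taken from Kosyak's irreducibility theorem [K]; it can now also be deduced from Theorem 2 of Bauerschmidt, Losev and Wildemann [BLW]. The written proof does not address finiteness. I know of no other proof, although I have not been able to consult the later memoir [P2].

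We keep Pickrell's density, but we do not isolate a quadratic part. The divergent trace is $\int_0^\pi Y_r\,dr$, where $Y_r\ge0$ is the contribution of pairs of points at distance $r$. The mean of $Y_r$ is $O(1/r)$, whereas the mean value theorem shows that its gradient is $O(r^{-3/5})$. By the Gaussian Poincaré inequality, $Y_r-EY_r$ is therefore integrable in $r$, in every $L^p$. This gives existence. Combined with $Y_r\ge0$, it gives finiteness in a few lines, by the cutoff argument of Nelson [N].

This argument occupies (1.2.4) and (3.3.2). The remaining pages prove directly the operator theory, the transformation law and the ergodicity, which [P1] quotes or leaves to the reader. Beyond textbook analysis and probability, we quote only two results, both needed to state the theorem: conformal welding, and the change of variables formula (3.2.2) for $\nu_\beta$.

## §1. Kernels and Classical Analysis.

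### §1.1. Notation.

We write $\mathcal D_{C^k}$ for the group of orientation-preserving $C^k$ diffeomorphisms of $S^1$. Capital letters denote lifts, so that $\psi(e^{it})=e^{i\Psi(t)}$, and we put $b=\log\Psi'$. Integrals without limits are over a period.

Fix $\alpha=2/5$. Let $N=N(\psi)$ be the $\alpha$-Hölder seminorm of $b$, and let $\mathcal D_*\subset\mathcal D_{C^1}$ be the subgroup on which $N<\infty$. The letter $\gamma$ denotes a constant, depending at most on $\beta$, whose value may change. We write
$$X\lesssim Y\quad\text{if}\quad X\le\gamma e^{\gamma N}Y.$$
Since $\int e^b=2\pi$, the function $b$ vanishes somewhere. Hence $e^{\pm b}\lesssim1$.

Conformal welding ([L], Chapter III) gives each $\psi\in\mathcal D_{C^1}$ a unique factorization $\psi=l\circ diag(\psi)\circ u$. Here $u=z+O(z^2)$ and $l^{-1}=z+O(1)$ are univalent inside and outside the unit circle, respectively, and have quasiconformal extensions. The middle factor is multiplication by a number, which depends continuously on $\psi$. By the area theorem,
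$$0<|diag(\psi)|\le1.\tag{1.1.1}$$

Let $H$ be the $L^2$ space of functions satisfying $f(t+2\pi)=-f(t)$. Let $H^\pm$ be the closed span of the $e^{int}$ with $\pm n\in\{\frac12,\frac32,\dots\}$, and let $P$ be the projection onto $H^+$. The unitary action on half-forms is
$$V_\psi^{-1}f=\sqrt{\Psi'}\,f\circ\Psi,\qquad V_\psi=\begin{pmatrix}A(\psi)&B(\psi)\\C(\psi)&D(\psi)\end{pmatrix}\ \text{ on }H^+\oplus H^-.$$
The choice of lift affects only a sign, which will not matter. Put
$$K_\psi=V_\psi^{-1}PV_\psi-P.$$
Since $K_\psi$ is a difference of two projections, expanding the square shows that $K_\psi^2$ commutes with $P$ and that
$$|A(\psi)|^2:=A(\psi)^*A(\psi)=(1-K_\psi^2)|_{H^+}.\tag{1.1.2}$$
Complex conjugation commutes with $V_\psi$ and exchanges $H^+$ and $H^-$. It therefore anticommutes with $K_\psi$.

### §1.2. The kernel of $K_\psi$.

For Hölder continuous $f\in H$,
$$Pf(t)=\frac12f(t)+\frac i{4\pi}\,\mathrm{p.v.}\!\int\frac{f(s)\,ds}{\sin((t-s)/2)}.$$
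Let $\psi\in\mathcal D_*$, apply this formula to $V_\psi f$, and change variables by $\Psi$. The lengths of the two halves of the excised interval have ratio tending to $1$, so the principal value is unaffected. We obtain, as in §1.3 of [P1], $K_\psi f(t)=i\int k_\psi(s,t)f(s)\,ds$, where
$$k_\psi(s,t)=\frac{e^{F}-1}{4\pi\sin((t-s)/2)},\qquad e^{F}=\frac{\sqrt{\Psi'(s)\Psi'(t)}\,\sin((t-s)/2)}{\sin((\Psi(t)-\Psi(s))/2)}.\tag{1.2.1}$$
The integral converges absolutely, by (a) below. The function $k_\psi^2$ is symmetric and doubly periodic. Define
$$Y_r(\psi)=\int k_\psi(s,s+r)^2\,ds,\qquad0<r\le\pi.\tag{1.2.2}$$

Given a real, periodic, absolutely continuous function $x$, deform $\psi$ so that $\Psi'$ is proportional to $e^{b+\epsilon x}$. Let $\partial_x$ denote the derivative at $\epsilon=0$. Thus
$$\partial_xb=\tilde x:=x-\frac1{2\pi}\int xe^b,\qquad|\tilde x|\le\|x'\|_{L^1}.\tag{1.2.3}$$

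**(1.2.4) Lemma.** *Let $\psi\in\mathcal D_*$ and $0<r\le\pi$, and let $\omega$ be the oscillation of $b$ on $[s,s+r]$. Then*

*(a) $|k_\psi(s,s+r)|\lesssim\omega/r+r\lesssim r^{\alpha-1}$;*

*(b) $|\partial_xY_r|\lesssim r^{\alpha-1}\|x'\|_{L^1}$.*

Proof of (1.2.4). Put $t=s+r$, $I=\int_s^te^b$, and $\ell(y)=\log\frac{y/2}{\sin(y/2)}$. Then
$$F=\frac{b(s)+b(t)}2-\log\frac Ir+\ell(I)-\ell(r).$$
On $(0,2\pi)$, both $\ell(y)$ and $y\ell'(y)$ are $O(y^2/(2\pi-y))$, and $1\le e^{\ell(y)}\le\gamma/(2\pi-y)$. From $e^{\pm b}\lesssim1$ we get $I\lesssim r$ and $(2\pi-I)^{-1}\lesssim1$.

By the mean value theorem there are $\tau,\tau'\in[s,t]$ with $\log(I/r)=b(\tau)$ and $\partial_xI=\tilde x(\tau')I$. The first equality gives
$$e^F\lesssim1,\qquad|F|\lesssim\omega+r^2.$$
Since $|e^F-1|\le\max(1,e^F)|F|$, this proves (a). The second gives
$$|\partial_xF|=\Big|\frac{x(s)+x(t)}2-x(\tau')+I\ell'(I)\tilde x(\tau')\Big|\lesssim\int_s^{s+r}|x'|+r^2\|x'\|_{L^1}.$$
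We have $|\partial_xk_\psi|\lesssim|\partial_xF|/r$, so integration over $s$ yields $\int|\partial_xk_\psi(s,s+r)|\,ds\lesssim\|x'\|_{L^1}$. Now (b) follows from (a) and $\partial_xY_r=2\int k_\psi\,\partial_xk_\psi\,ds$. //

### §1.3. Operator ideals.

The next lemma ensures that our determinants are defined. The argument for (b) is the usual area argument (compare §1.4 of [P1]). The argument for (c) is Segal's [Se].

**(1.3.1) Lemma.** *Let $\psi\in\mathcal D_*$ and $\phi\in\mathcal D_{C^3}$. Then (a) $K_\psi^2$ is Hilbert–Schmidt, (b) $A(\psi)$ is invertible, and (c) $K_\phi$ is trace class.*

Proof of (1.3.1). (a) By (1.2.4), $|k_\psi|$ is bounded by a multiple of the convolution kernel $\mathrm{dist}(s,t)^{-3/5}$ on the circle. This kernel is in $L^{4/3}$, and $L^{4/3}*L^{4/3}\subset L^2$ by Young's inequality.

(b) Suppose that $f\in H^+$ and $g=V_\psi f\in H^-$. Then $f^2$ and $g^2$ are periodic $L^1$ functions, with strictly positive and strictly negative frequencies respectively. Let $U_-$ be a primitive of $g^2$. Then $U_+=U_-\circ\Psi$ is a primitive of $f^2$. For $U=U_\pm$, approximating $\bar U$ by its Fejér means gives
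$$\frac1{2\pi i}\int\bar U\,dU=\sum_nn|\hat U(n)|^2.$$
The left side is the same for $U_+$ and $U_-$. The right side is $\ge0$ for $U_+$ and $\le0$ for $U_-$. Hence both vanish, and $f=0$.

Thus $A(\psi)$ is injective. By (1.1.2), part (a) and the Fredholm alternative, it is bounded below. Its range is dense, because $A(\psi)^*=A(\psi^{-1})$ is also injective.

(c) It suffices to show that the off-diagonal blocks of $V_\phi^{-1}$ are trace class. Up to conjugation, their entries are
$$\frac1{2\pi}\int\sqrt{\Phi'(t)}\,e^{i(m\Phi(t)+nt)}\,dt,\qquad m,n\in\{\tfrac12,\tfrac32,\dots\}.$$
Substitute $y=(m\Phi(t)+nt)/(m+n)$. These substitutions and their inverses are circle diffeomorphisms, bounded in $C^3$ uniformly in $m,n$. Each entry becomes a Fourier coefficient, of order $m+n$, of a function with uniformly bounded $C^2$ norm. It is therefore $O((m+n)^{-2})$. So the $m$th column has norm $O(m^{-3/2})$, and the sum of the column norms bounds the trace norm. //

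## §2. A determinant formula.

Put $Z(\psi)=C(\psi)A(\psi)^{-1}$. As in (3.3.38) of [P1], with the exponent $c$ required by (0.1), the ratio of matrix coefficients is defined for rough $\psi$ by
$$\Big|\frac{\sigma_{c,h}(\hat\phi\circ\hat\psi)}{\sigma_{c,h}(\hat\psi)}\Big|^2=\Big|\frac{diag(\phi\circ\psi)}{diag(\psi)}\Big|^{16h}J(\phi,\psi)^c,\qquad J(\phi,\psi)=\det|A(\phi)+B(\phi)Z(\psi)|^2.\tag{2.1}$$

Recall that $\det_2(1+X)=\det((1+X)e^{-X})$ is a continuous function of the Hilbert–Schmidt operator $X$. By (1.1.2) and (1.3.1), the eigenvalues $\lambda_j$ of $1-|A(\psi)|^2$ lie in $[0,1)$ and are square summable. Hence
$$0<{\det}_2|A(\psi)|^2=\prod_j(1-\lambda_j)e^{\lambda_j}\le1,\qquad\psi\in\mathcal D_*.\tag{2.2}$$

**(2.3) Proposition.** *For $\phi\in\mathcal D_{C^3}$ and $\psi\in\mathcal D_*$, the Fredholm determinant $J(\phi,\psi)$ and the limit below exist, and*
$$J(\phi,\psi)=\frac{\det_2|A(\phi\circ\psi)|^2}{\det_2|A(\psi)|^2}\exp\Big(-\lim_{\delta\downarrow0}\int_\delta^\pi\big(Y_r(\phi\circ\psi)-Y_r(\psi)\big)\,dr\Big).$$

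Proof of (2.3). The operator $R=K_{\phi\circ\psi}-K_\psi=V_\psi^{-1}K_\phi V_\psi$ is trace class. With $S=K_{\phi\circ\psi}+K_\psi$, so is
$$T=K_{\phi\circ\psi}^2-K_\psi^2=\tfrac12(SR+RS).$$
Put $G_0=|A(\psi)|^2$ and $G_1=|A(\phi\circ\psi)|^2$, so that $G_1-G_0=-T|_{H^+}$. Block multiplication gives $A(\phi)+B(\phi)Z(\psi)=A(\phi\circ\psi)A(\psi)^{-1}$. Hence
$$|A(\phi)+B(\phi)Z(\psi)|^2=A(\psi)\,G_0^{-1}G_1\,A(\psi)^{-1}.$$
Thus $J$ is defined, and
$$J=\det(G_0^{-1}G_1)=\frac{\det_2G_1}{\det_2G_0}\,e^{\operatorname{tr}(G_1-G_0)}.$$
The last identity is clear when the $G_j-1$ have finite rank, and it extends by continuity.

Since $T$ is self-adjoint and commutes with complex conjugation, its traces on $H^+$ and $H^-$ agree. Therefore $\operatorname{tr}(G_1-G_0)=-\frac12\operatorname{tr}(SR)$.

Let $S_\delta$ be obtained by restricting the kernel of $S$ to $\mathrm{dist}(s,t)>\delta$. By (1.2.4)(a), the operator norm of $S-S_\delta$ is $O(\delta^\alpha)$, so $\operatorname{tr}(S_\delta R)\to\operatorname{tr}(SR)$. Finally, $S_\delta$ and $R$ are self-adjoint Hilbert–Schmidt operators, so
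$$\operatorname{tr}(S_\delta R)=\iint_{\mathrm{dist}(s,t)>\delta}(k_{\phi\circ\psi}^2-k_\psi^2)=2\int_\delta^\pi\big(Y_r(\phi\circ\psi)-Y_r(\psi)\big)\,dr.\quad//$$

## §3. The measures $\nu_{\beta;c,h}$.

### §3.1. A Gaussian inequality.

Fix $\beta>0$. Let $\mathcal P$ be the Banach space of continuous real functions on $[0,2\pi]$ vanishing at both ends, extended periodically. Let $\xi\in\mathcal P$ be the Brownian bridge with Cameron–Martin norm $\sqrt\beta\,\|x'\|_{L^2}$. We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable. The following form of the Poincaré inequality, and its proof, are due to Maurey and Pisier [Ps].

**(3.1.1) Lemma.** *Let $Y$ be an integrable $C^1$ function on $\mathcal P$. Suppose that $|dY|_\xi(x)|\le M(\xi)\|x'\|_{L^2}$ for all $x$ in the Cameron–Martin space. Then $\|Y-EY\|_p\le\gamma_p\|M\|_p$ for $1\le p<\infty$.*

Proof of (3.1.1). Let $\tilde\xi$ be an independent copy of $\xi$, and put $\xi_\tau=\xi\sin\tau+\tilde\xi\cos\tau$. For each $\tau$, the paths $\xi_\tau$ and $\dot\xi_\tau=d\xi_\tau/d\tau$ are independent bridges. Given $\xi_\tau$, the variable $dY|_{\xi_\tau}(\dot\xi_\tau)$ is thus a centered Gaussian with variance at most $M(\xi_\tau)^2/\beta$. By the inequalities of Jensen and Minkowski,
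$$\|Y-EY\|_p\le\|Y(\xi)-Y(\tilde\xi)\|_p\le\int_0^{\pi/2}\big\|dY|_{\xi_\tau}(\dot\xi_\tau)\big\|_p\,d\tau\le\gamma_p\|M\|_p.\quad//$$

### §3.2. The measure $\nu_\beta$ and its ergodicity.

The measure $\nu_\beta$ is the law of the diffeomorphism with lift
$$\Psi=\theta+\Psi_\xi,\qquad\Psi_\xi(t)=2\pi\int_0^te^\xi\Big/\int_0^{2\pi}e^\xi,\tag{3.2.1}$$
where $\theta$ is uniform on $[0,2\pi)$ and independent of $\xi$. (Composing the rotation on the other side does not affect the theorem; see (3.3.7).)

Since $b-\xi$ is constant and $\alpha<1/2$, Fernique's theorem gives $Ee^{\gamma N}<\infty$ for every $\gamma$. Thus $\nu_\beta(\mathcal D_*)=1$, and *the factor implicit in $\lesssim$ belongs to $L^p$ for every finite $p$.*

The theorem of Shavgulidze and the Malliavins ([Sh], [MM]) states that $\nu_\beta$ is quasi-invariant under left composition by each $\phi\in\mathcal D_{C^3}$, with
$$\rho_\phi(\psi):=\frac{d\nu_\beta(\phi\circ\psi)}{d\nu_\beta(\psi)}=\exp\Big(\beta\int\mathcal S_\Phi(\Psi(t))\,\Psi'(t)^2\,dt\Big),\qquad\mathcal S_\Phi=\frac{\Phi'''}{\Phi'}-\frac32\Big(\frac{\Phi''}{\Phi'}\Big)^2.\tag{3.2.2}$$
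In this form it is Theorem 4 of [BLW], for their $0$-orbital measure with $\sigma^2=2\pi/\beta$.

The next proposition is needed only for uniqueness. We show that an invariant density obeys the Gaussian integration by parts formula, which determines its characteristic function, as in Stein's method. The cancellation at Hölder exponent $1/3$ is of the kind used in [CET].

**(3.2.3) Proposition.** *Let $f$ be bounded and measurable. Suppose that $f(\phi\circ\psi)=f(\psi)$ a.e. $[\nu_\beta]$ for each smooth $\phi$. Then $f$ is a.e. constant.*

Proof of (3.2.3). Taking $\phi$ to be a rotation and using Fubini's theorem, we may assume that $f$ depends only on $\xi$. Put $q=b\circ\Psi^{-1}$.

We first differentiate (3.2.2). Let $\phi_\tau$ be the flow of a smooth real periodic vector field $w$, and put
$$L_wg(\psi)=\frac d{d\tau}\Big|_{\tau=0}g(\phi_\tau\circ\psi),\qquad X_w=\beta\int w'''(y)e^{q(y)}\,dy.$$
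By (3.2.2), $\log\rho_{\phi_\tau}=\tau X_w+O(\tau^2)$ in $L^1$. Averaging over $\theta$ shows that $EX_w=0$. So the nonnegative function $\rho_{\phi_\tau}-1-\log\rho_{\phi_\tau}$ has mean $O(\tau^2)$, and hence $(\rho_{\phi_\tau}-1)/\tau\to X_w$ in $L^1$. If $g$ and $L_wg$ are bounded, we may therefore differentiate the identity $E[f\,g(\phi_\tau\circ\psi)\,\rho_{\phi_\tau}]=E[fg]$. This gives
$$E[f\,(L_wg+gX_w)]=0,\tag{3.2.4}$$
which extends to complex $w$ by linearity.

Now fix a smooth real periodic function $x$, and put
$$\Lambda=-\int x''b=-\int x''\xi,\qquad v=x\circ\Psi^{-1}.$$
For $m\ne0$, the $m$th Fourier coefficient of $v$ is $\hat v(m)=\frac1{2\pi im}\int x'e^{-im\Psi}dt$. Take $w=e^{imy}/(im)$. Since $L_w\Psi=w\circ\Psi$ and $L_wb=w'\circ\Psi$,
$$L_w\hat v(m)=-\frac1{2\pi im}\int x'=0,\qquad L_w\Lambda=-\int x''e^{im\Psi}\,dt.$$
Let $\eta_\epsilon$ be a standard even mollifier supported in $[-\epsilon,\epsilon]$, and put $v_\epsilon=\eta_\epsilon*v$. Apply (3.2.4) with this $w$ and $g=\hat v(m)e^{i\lambda\Lambda}$, where $\lambda\in\mathbb R$. Multiply by the rapidly decreasing weights $\int\eta_\epsilon(y)e^{-imy}dy$ and sum over $m\neq0$. The result is
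$$E\Big[fe^{i\lambda\Lambda}\Big(-i\lambda\int x''\,(v_\epsilon\circ\Psi)\,dt+\beta\int v_\epsilon''e^q\,dy\Big)\Big]=0.\tag{3.2.5}$$

Let $\epsilon\downarrow0$. The first integral converges boundedly to $-\|x'\|_{L^2}^2$. For the second, write $v'=ae^{-q}$, where $a=x'\circ\Psi^{-1}$ is $C^1$. Then
$$\int v_\epsilon''e^q=\iint\eta_\epsilon'(z-y)\,a(y)\,e^{\Delta}\,dy\,dz,\qquad\Delta=q(z)-q(y).$$
On the support of the integrand $|\Delta|\lesssim\epsilon^\alpha$, and $\int|\eta_\epsilon'|\le\gamma/\epsilon$. Expand $e^\Delta$ to second order, allowing constants to depend on $x$.

- The term $1$ contributes $0$.
- The term $\Delta$ contributes $\int(\eta_\epsilon*a')q$. This is $\lesssim1$ in modulus and tends to $\int a'q=\int x''b=-\Lambda$.
- In the term $\Delta^2/2$ we may replace $a(y)$ by $\frac12(a(y)-a(z))$, because $\eta'_\epsilon$ is odd. Its contribution is therefore $\lesssim\epsilon^{2\alpha}$ in modulus.
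- The remainder contributes $\lesssim\epsilon^{3\alpha-1}=\epsilon^{1/5}$ in modulus.

By dominated convergence, (3.2.5) becomes
$$E\big[fe^{i\lambda\Lambda}\big(i\lambda\|x'\|_{L^2}^2-\beta\Lambda\big)\big]=0.$$
Thus $\chi(\lambda)=E[fe^{i\lambda\Lambda}]$ satisfies $\beta\chi'=-\lambda\|x'\|^2_{L^2}\chi$. After subtracting a constant from $f$ we have $\chi(0)=0$, and so $E[fe^{i\Lambda}]=0$ for every $x$. The variables $\Lambda$ form a linear space which generates the $\sigma$-algebra of $\xi$. Uniqueness for Fourier transforms gives $f=0$ a.e. //

### §3.3. Existence and finiteness.

The renormalized trace is
$$Q=\lim_{\delta\downarrow0}\int_\delta^\pi(Y_r-EY_r)\,dr.\tag{3.3.1}$$

**(3.3.2) Proposition.** *The integral $\int_0^\pi(Y_r-EY_r)\,dr$ converges absolutely a.e. $[\nu_\beta]$, and $Ee^{-cQ}<\infty$ for every $c\ge0$.*

Proof of (3.3.2). By (1.2.1), $Y_r$ is a $C^1$ function of $\xi\in\mathcal P$. Doob's inequality gives $E\omega^4\le\gamma r^2$ for the oscillation of the bridge on an interval of length $r$. So (1.2.4)(a) and the Cauchy–Schwarz inequality give the first bound below, while (1.2.4)(b) and (3.1.1) give the second:
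$$EY_r\le\gamma_0/r,\qquad\|Y_r-EY_r\|_p\le\gamma_p\,r^{\alpha-1}\quad(1\le p<\infty).\tag{3.3.3}$$
The second bound is integrable in $r$. This proves absolute convergence, and shows that $Q_\delta=\int_0^\delta(Y_r-EY_r)\,dr$ satisfies $\|Q_\delta\|_p\le\gamma_p\delta^\alpha$.

Because $Y_r\ge0$, the first bound gives $Q\ge Q_\delta-\gamma_0\log(\pi/\delta)$. Take $\delta=\pi e^{-n}$. By Markov's inequality,
$$\nu_\beta\{Q<-\gamma_0n-1\}\le\nu_\beta\{|Q_\delta|>1\}\le\gamma_p\,e^{-p\alpha n},\qquad n=0,1,2,\dots$$
Therefore
$$Ee^{-cQ}\le e^c+\gamma_p\sum_{n\ge0}e^{c(\gamma_0(n+1)+1)}e^{-p\alpha n},$$
which is finite once $p\alpha>c\gamma_0$. //

Define
$$W(\psi)=|diag(\psi)|^{16h}\big(e^{-Q(\psi)}\,{\det}_2|A(\psi)|^2\big)^c.\tag{3.3.4}$$

**(3.3.5) Theorem.** *Let $\beta>0$ and $c,h\ge0$.*

*(a) Up to a constant factor, there is exactly one nonzero $\sigma$-finite measure $\nu_{\beta;c,h}$ such that (i) $\nu_{\beta;c,h}\ll\nu_\beta$, and (ii) for every $\phi\in\mathcal D_{C^3}$,*
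$$\frac{d\nu_{\beta;c,h}(\phi\circ\psi)}{d\nu_{\beta;c,h}(\psi)}=\frac{d\nu_\beta(\phi\circ\psi)}{d\nu_\beta(\psi)}\,\Big|\frac{\sigma_{c,h}(\hat\phi\circ\hat\psi)}{\sigma_{c,h}(\hat\psi)}\Big|^2.$$

*(b) This measure is finite. Normalized to have mass one, it is $W\,d\nu_\beta/EW$, and $W\in L^p(\nu_\beta)$ for all finite $p$.*

Proof of (3.3.5). A measure $g\,d\nu_\beta$ satisfies (ii) exactly when, for each $\phi\in\mathcal D_{C^3}$,
$$g(\phi\circ\psi)=\Big|\frac{diag(\phi\circ\psi)}{diag(\psi)}\Big|^{16h}J(\phi,\psi)^c\,g(\psi)\quad\text{a.e. }[\nu_\beta].\tag{3.3.6}$$
The terms $EY_r$ cancel in $Q(\phi\circ\psi)-Q(\psi)$, so (2.3) shows that $W$ solves (3.3.6). By (1.1.1) and (2.2), $0<W\le e^{-cQ}$ a.e. Hence $W\in L^p$ for all finite $p$, by (3.3.2).

If $g$ is another solution of (3.3.6), then $\arctan(g/W)$ is bounded and invariant. By (3.2.3), $g$ is a constant multiple of $W$. //

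**(3.3.7) Remark.** The coordinates in §3.2 of [P1] put the uniform rotation on the right. Read literally, they give the law $\nu'_\beta$ of $\Psi_\xi(\cdot-s)$, with $s$ uniform. For fixed $s$, the path $\xi(\cdot+s)-\xi(s)$ is again a bridge, so $\nu'_\beta$ is also the law of $\Psi_\xi-\Psi_\xi(s)$. The substitution $\theta=-\Psi_\xi(s)$ then gives
$$d\nu_\beta'=\frac{d\nu_\beta}{\Psi'(\Psi^{-1}(0))}.$$
This density is positive and $\lesssim1$. Equation (3.3.6) depends only on the measure class, and $W\in L^p(\nu'_\beta)$ by the Cauchy–Schwarz inequality. So (3.3.5) also holds with $\nu_\beta'$ in place of $\nu_\beta$, with the same $W$.
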